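# Factorization method and nonlinear stability of periodic waves of the Rosenau–Hyman equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The factorization method produces traveling waves but says nothing about their stability, since it acts only on an ordinary differential equation. We develop a form of the method that acts on the evolution equation itself, and apply it to the non-integrable Rosenau–Hyman (RH) equations K(n+1,n), n > 1. A first-order factor equation generates an open three-parameter family of periodic waves of arbitrary amplitude. The defect in this equation defines a nonnegative conserved density. From it we prove that every wave of the family is nonlinearly stable for all time, up to a modulation of its phase, under localized perturbations on the line. No derivative of the perturbation is required, and global weak solutions are constructed for data of any size. For smooth periodic solutions the same estimate holds uniformly in the number of periods.

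## 1. Introduction

Rosu and Cornejo-Pérez [1,2] obtained particular solutions of Liénard equations by splitting the differential operator into two factors and solving the inner, first-order equation. Ghosh, Pal, Saha and Talukdar [3] allowed the pre-factor in this splitting to depend on the unknown. In this way they found traveling waves of the KdV, mKdV and NLS equations and of the RH equation [4]

$$u_t+(u^3)_x+(u^2)_{xxx}=0. \tag{1}$$

They call the RH wave robust, but a reduction to the traveling variable cannot test such a property. For that one needs a factorization which remains valid after the wave is perturbed.

We consider, for real $n>1$,

$$u_t+(|u|^{n+1})_x+(|u|^{n-1}u)_{xxx}=0. \tag{2}$$

This is the K(n+1,n) equation when $u\ge0$, and for either sign of $u$ when $n$ is an odd integer. The case $n=2$, $u\ge 0$ is (1). Absolute values are a customary way to allow changes of sign [5]. No K(m,n) equation with $n>1$ is integrable in the sense of formal symmetries [6].

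Our waves are the smooth positive periodic solutions $U(x-Vt)$ with

$$\frac{n+1}{2n+1}\,\min U^n<V<\frac{n+1}{2n+1}\,\max U^n. \tag{3}$$

Put $\mu=(n+1)/(4n+2)$, $q=\mu u$, $Q=\mu U$ and $c=\mu^{n-1}V/2$. Take $x-Vt$ and $2\mu^{1-n}t$ as new variables, again written $x$ and $t$. Define

$$F(q)=\frac{|q|^{n+1}}{n+1},\qquad f=F'(q),\qquad G(f)=\frac{n|f|^{1+1/n}}{n+1},\qquad \Pi(f)=(f-c)G'(f)+G(f).$$

Then $q=G'(f)$ and $F+G=qf$. Equation (2) becomes

$$q_t+\big(\tfrac12f_{xx}+\Pi(f)\big)_x=0,\quad\text{that is,}\quad q_t+\tfrac12k_{xxx}+(qk)_x+qk_x=0,\qquad k=f-c. \tag{4}$$

The wave is now stationary. With $\bar f=Q^n$, condition (3) reads $\min\bar f<c<\max\bar f$.

Equation (4) is the compatibility condition of $\psi_{xx}+q\psi=0$ and $\psi_t=\frac12k_x\psi-k\psi_x$. This pair contains no spectral parameter, so it does not integrate the equation. It does single out an operator to factorize. We have

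$$\partial_x^2+q=(\partial_x+\cot\theta)(\partial_x-\cot\theta)$$

away from the poles of $\cot\theta$, provided that

$$\theta_x=\cos^2\theta+q\sin^2\theta. \tag{5}$$

This is the Miura transformation [7] written for the Prüfer angle. In the spirit of [3], we close (5) by a relation $q=p(\theta)$, with a function $p$ to be determined.

The aim of this paper is to show that a suitable $p$ does two things. It generates all the waves (3), and for an arbitrary solution the defect $q-p(\theta)$ is controlled by a conservation law. Section 2 states and proves the resulting stability theorem. Section 3 compares it with earlier work and records its limits.

## 2. Traveling waves and their stability

Fix a wave satisfying (3), with least period $L$. Constants $C$ depend only on $n$ and the wave. Constants $C_T$ may also depend on a time $T$ and on the solution or its data. Let $X=L^2(\mathbb R)\cap L^{n+1}(\mathbb R)$, and write

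$$v=q-Q,\qquad g=f-\bar f,\qquad \Delta=\Pi(f)-\Pi(\bar f),$$

$$H=F(q)-F(Q)-\bar f v,\qquad R=-\bar f'\,\big(\Delta-\Pi'(\bar f)g\big).$$

Since $Q$ takes values in a compact subset of $(0,\infty)$, inspection of small and large $v$ gives

$$H\asymp v^2+|v|^{n+1}\asymp\min(g^2,|g|^{1+1/n}),\qquad |R|\le C_0H, \tag{6}$$

$$|g|\le C(|v|+H),\qquad |\Delta|+|G(f)-G(\bar f)|\le C(|g|+H). \tag{7}$$

We call $q$ a *weak solution* on $[0,T]$ if $v:[0,T]\to X$ is weakly continuous, (4) holds in distributions, and

$$\sup_y\int_0^T\!\!\int_y^{y+1}g_x^2\,dx\,dt<\infty, \tag{8}$$

$$\int H(t)\,dx\le\int H(0)\,dx+\int_0^t\!\!\int R\,dx\,dt'\qquad(0\le t\le T). \tag{9}$$

Positive solutions with $v\in C([0,T];H^3)$ are weak solutions. They satisfy (9) with equality, by the integration by parts in (iii) below.

Distance from the wave is measured up to a phase modulation, as in [8,9]:

$$\delta(q)^2=\inf_\Phi\int\Big(|q-Q\circ\Phi|^2+|q-Q\circ\Phi|^{n+1}+|\Phi'-1|^2\Big)dx. \tag{10}$$

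Here $\Phi$ is locally absolutely continuous. In particular $\delta(Q+v)^2\le\|v\|_2^2+\|v\|_{n+1}^{n+1}$. For $NL$-periodic $q$ we define $\delta_N(q)$ in the same way, integrating over $[0,NL]$ and requiring $\Phi(x+NL)=\Phi(x)+NL$.

**Theorem.** *For every $n>1$ and every wave satisfying (3) there are $\delta_0,C>0$ with the following properties.*

*(a) Each $q_0\in Q+X$ is the initial value of a weak solution defined for all $t\ge0$.*

*(b) If $q_0\in Q+X$ and $\delta(q_0)\le\delta_0$, then every weak solution with this initial value satisfies, throughout its interval of existence,*

$$\delta(q(t))\le C\,\delta(q_0). \tag{11}$$

*(c) Let $q_0\in Q+X$ have any size. If $0$ is not an eigenvalue of $\partial_x^2+q_0$ on $L^2(\mathbb R)$, then $\sup_{t\ge0}\delta(q(t))<\infty$ for every global weak solution with this initial value.*

*(d) Every smooth positive $NL$-periodic solution with $\delta_N(q_0)\le\delta_0$ satisfies $\delta_N(q(t))\le C\delta_N(q_0)$ as long as it exists. The constants do not depend on $N$.*

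For the RH equation (1) the hypothesis is simply $\frac35\min U^2<V<\frac35\max U^2$. We prove the theorem in six steps.

### (i) The factor equation

Let $c,B,\kappa>0$ satisfy $\kappa^2<4cB$. Define $s=s(\theta)>0$ by

$$(G(s)-B)\sin^2\theta+(s-c)\cos^2\theta+\kappa\sin\theta\cos\theta=0. \tag{12}$$

The left side is negative at $s=0$, has positive derivative for $s>0$, and tends to infinity. Hence $s(\theta)$ is unique, positive, analytic and $\pi$-periodic. Set

$$p=s^{1/n},\qquad a=G(s)-B,\qquad b=s-c,$$

$$\omega=\cos^2\theta+p\sin^2\theta,\qquad \sigma=(b-a)\sin2\theta-\kappa\cos2\theta.$$

These functions of $\theta$ satisfy

$$\omega s_\theta=\sigma,\qquad \sigma^2=\kappa^2-4ab,\qquad \sigma\sin\theta\cos\theta=b\cos^2\theta-a\sin^2\theta,\qquad \omega\sigma_\theta=-2(a+bp). \tag{13}$$

The first identity is the derivative of (12). For the next two, rewrite (12) as

$$(b-a)\cos2\theta+\kappa\sin2\theta=-(a+b) \tag{14}$$

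and combine it with the definition of $\sigma$. The fourth follows by differentiating the second and dividing by $\sigma$, which is analytic and not identically zero.

With $q=p(\theta)$, equation (5) becomes the first-order equation

$$\bar\theta'=\omega(\bar\theta),\qquad\bar\theta(0)=0. \tag{15}$$

Put $Q=p(\bar\theta)$ and $\bar f=s(\bar\theta)$. By (13), $\bar f'=\sigma(\bar\theta)$ and

$$\tfrac12\bar f''+\Pi(\bar f)=B,\qquad \bar f'^2=\kappa^2-4(\bar f-c)(G(\bar f)-B). \tag{16}$$

Thus $Q$ is a positive stationary solution of (4), with period $L=\int_0^\pi d\theta/\omega$. This is the least period, because (14) and the definition of $\sigma$ determine $\theta$ modulo $\pi$ from $(s,\sigma)$. Condition (3) holds since $\bar f(0)=c$ and $\bar f'(0)=-\kappa$.

Conversely, take any wave satisfying (3). Integrating its equation twice gives (16) with some real constants $B$ and $\kappa^2$. The derivative $\bar f'$ vanishes only at the extreme values $f_-<c<f_+$, so $\kappa^2>0$. Moreover

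$$\kappa^2=4(c-f_-)(B-G(f_-)), \tag{17}$$

which gives $B>0$ and $\kappa^2<4cB$. After a translation, $\bar f(0)=c$ and $\bar f'(0)=-\kappa$. By uniqueness for (16), the wave is the one constructed above.

The family contains waves of every amplitude. Given any $0<f_-<c<f_+$, take

$$B=\frac{(f_+-c)G(f_+)+(c-f_-)G(f_-)}{f_+-f_-}$$

and define $\kappa>0$ by (17). Then $f_\pm$ are the only positive roots of $4(f-c)(G(f)-B)=\kappa^2$, so they are the extreme values of $\bar f$.

We shall also need the coefficient $\alpha=(Q-1)\sin2\bar\theta$, which arises on linearizing (5) at $\bar\theta$. Its mean is negative. Indeed, (12) gives $p(\theta)<p(\pi-\theta)$ for $0<\theta<\pi/2$, and $(p-1)/(\cos^2\theta+p\sin^2\theta)$ increases with $p$. Pairing $\theta$ with $\pi-\theta$ yields

$$-\gamma:=\frac1L\int_0^L\alpha\,dx=\frac1L\int_0^\pi\frac{(p-1)\sin2\theta}{\omega}\,d\theta<0. \tag{18}$$

### (ii) A nonnegative conserved density

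For arbitrary $q$ and $\theta$, let $d=q-p(\theta)$ and

$$D=F(q)-s(\theta)q+G(s(\theta))=F(q)-F(p)-F'(p)\,d.$$

As in (6),

$$D\asymp d^2+|d|^{n+1}. \tag{19}$$

We can also write

$$D=F(q)-cq+B+Y,\qquad Y=a(\theta)-b(\theta)q. \tag{20}$$

The following calculation allows error terms, which will be needed for weak solutions. Let $q$ and $k$ be unrelated smooth functions of $(x,t)$, and let $\theta$ satisfy (5). Define

$$P=\tfrac12k_{xx}+qk,\qquad S=k_x\sin\theta\cos\theta-k\cos^2\theta-P\sin^2\theta,$$

$$e=q_t+P_x+qk_x,\qquad E=\theta_t-S.$$

When $k=f-c$, the equation $e=0$ is (4). We claim that

$$E_x=(q-1)\sin2\theta\;E+e\sin^2\theta, \tag{21}$$

$$Y_t-\big(bP-ak-\tfrac12\sigma k_x\big)_x=-s_\theta\,d\,E-be. \tag{22}$$

To prove (21), note that

$$S_x=(P-qk)\sin2\theta-k_x\cos^2\theta-P_x\sin^2\theta+\theta_x\big[k_x\cos2\theta+(k-P)\sin2\theta\big].$$

Inserting (5) and collecting the coefficients of $P$, $k$ and $k_x$ gives

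$$S_x=(q-1)\sin2\theta\;S-(P_x+qk_x)\sin^2\theta.$$

Subtract this from the time derivative of (5).

To prove (22), start from $Y_t=-s_\theta d\,\theta_t-bq_t$. Substitute

$$\theta_t=S+E,\qquad q_t=e-P_x-qk_x,\qquad\theta_x=\omega+d\sin^2\theta,\qquad k_{xx}=2(P-qk).$$

The terms in $P_x$ cancel, and those in $E$ and $e$ give the right side of (22). The remaining coefficients are

$$P:\quad s_\theta d\sin^2\theta-s_\theta\theta_x+\sigma,\qquad\qquad k:\quad s_\theta d\cos^2\theta+ps_\theta\theta_x-\sigma q,$$

$$k_x:\quad -s_\theta d\sin\theta\cos\theta+a+bq+\tfrac12\sigma_\theta\theta_x.$$

The first two vanish because $\omega s_\theta=\sigma$. By the last identity in (13), the third equals

$$(d/\omega)\big(b\cos^2\theta-a\sin^2\theta-\sigma\sin\theta\cos\theta\big),$$

which also vanishes by (13).

Now let $q$ be a smooth positive solution of (4). Solve $\theta_t=S$ at $x=0$, and then solve (5) in $x$. By (21), $E=0$ everywhere, so $Y$ is a conserved density. In addition,

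$$(F(q)-cq)_t+\big(\tfrac12kk_{xx}-\tfrac14k_x^2+qk^2\big)_x=0.$$

By (20), $D$ is therefore a conserved density. It is nonnegative, and it vanishes exactly where the factor equation $q=p(\theta)$ holds.

### (iii) Global weak solutions

We combine implicit time steps with Kato's smoothing estimate [10]. Put $v^0=q_0-Q$. For small $\tau>0$ we seek $g^j\in H^2(\mathbb R)$ such that

$$\frac{v^j-v^{j-1}}\tau+\big(\tfrac12g^j_{xx}+\Delta^j\big)_x+\tau\big(g^j_{xxxx}+g^j\big)=0, \tag{23}$$

where $v^j=G'(\bar f+g^j)-Q$. The function

$$\Theta=\int_0^g\big(\Pi(\bar f+z)-\Pi(\bar f)\big)dz$$

satisfies $\partial_x\Theta=g_x\Delta-R$ along any $g\in H^2$. Hence $\int g\Delta_x=-\int R$.

The terms of (23) that depend on $g^j$ define a bounded map $H^2\to H^{-2}$. It is weakly sequentially continuous, because weak convergence in $H^2$ implies locally uniform convergence. Convexity gives $gv\ge H$. So for $C_0\tau\le\frac12$, the pairing of this map with $g$ is

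$$\tau^{-1}\!\int gv-\int R+\tau\int(g_{xx}^2+g^2)\ \ge\ \tau\int(g_{xx}^2+g^2).$$

The map is thus coercive. Galerkin approximation and Brouwer's theorem [11] give a solution of (23), and $v^j\in L^2\cap L^\infty$.

Test (23) with $\varphi g^j$, where $\varphi\ge0$ is smooth with bounded derivatives. Use $g^j(v^j-v^{j-1})\ge H^j-H^{j-1}$. Omitting the index $j$ except in the first term, we find

$$\begin{aligned}&\frac1\tau\int\varphi(H^j-H^{j-1})+\frac34\int\varphi'g_x^2+\tau\int\varphi(g_{xx}^2+g^2)\\&\qquad\le\int\varphi R+\int\varphi'(g\Delta-\Theta)+\int\big(\tfrac14\varphi'''-\tfrac\tau2\varphi''''\big)g^2+2\tau\int\varphi''g_x^2.\end{aligned} \tag{24}$$

Taking $\varphi=1$ and using the discrete Gronwall inequality, we obtain

$$\int H^j+\tau^2\sum_{i\le j}\|g^i\|_{H^2}^2\le C_T\qquad(j\tau\le T+1). \tag{25}$$

Next take $\varphi=\frac12\big(1+\tanh\frac{x-x_0}M\big)$ with $M\ge1$. Then $0<\varphi'\le1/M$, and its next three derivatives are bounded by $C\varphi'$. By (6) and (7),

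$$|g\Delta-\Theta|+g^2\le C(1+|g|)H.$$

On a unit interval $I$, (25) gives $\sup_I|g|\le C_T+\|g_x\|_{L^2(I)}$. Consequently

$$\int\varphi'(1+|g|)H\le C_TM^{-1}+C_TM^{-1/2}\Big(\int\varphi'g_x^2\Big)^{1/2}.$$

For small $\tau$, Young's inequality turns (24) into

$$\frac1\tau\int\varphi(H^j-H^{j-1})+\frac14\int\varphi'(g_x^j)^2\le\int\varphi R^j+\frac{C_T}M. \tag{26}$$

Let $v_\tau$ and $g_\tau$ be the piecewise constant interpolants in time. With $M=1$, (26) gives (8) uniformly in $\tau$. It also gives

$$\int\varphi H^j\le C_T\Big(\int\varphi H^0+M^{-1}\Big).$$

Choosing first $M$ and then $x_0$ large shows that the tails of $H^j$ at $+\infty$ are uniformly small.

On each bounded interval $I$, these bounds and (23) imply

$$\|v_\tau(t)-v_\tau(t')\|_{H^{-2}(I)}\le C_{T,I}\,(|t-t'|+\tau)^{1/2}.$$

Since $v_\tau$ is bounded in $L^2$, a subsequence converges in $H^{-1}_{\rm loc}$, locally uniformly in time. Its limit $v$ is weakly continuous in $X$.

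The functions $g_\tau$ are bounded in $L^2_tH^1_{\rm loc}$. Therefore, for any cutoff $\chi(x)\ge0$,

$$2^{1-n}\iint\chi|v_\tau-v_{\tau'}|^{n+1}\le\iint\chi\,(g_\tau-g_{\tau'})(v_\tau-v_{\tau'})\longrightarrow0.$$

It follows that $g_\tau$, $\Delta_\tau$ and $R_\tau$ converge in $L^1_{\rm loc}$. By (25) the last term of (23) disappears. The limit thus satisfies (4) and (8).

Finally, sum (26) over $j$ and let $\tau\to0$. The term $\iint\varphi R_\tau$ converges, because $\varphi$ decays at $-\infty$ and the tails at $+\infty$ are uniformly small. Lower semicontinuity gives

$$\int\varphi H(t)\le\int\varphi H(0)+\int_0^t\!\!\int\varphi R+\frac{C_T}M.$$

Letting $x_0\to-\infty$ and then $M\to\infty$ yields (9). This proves part (a).

### (iv) Control of the defect for weak solutions

Let $q$ be any weak solution on $[0,T]$. Let $\theta_0$ solve (5) for $q_0$, with $\int D(q_0,\theta_0)<\infty$. We show that (5) has solutions $\theta(t)$ for which

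$$\int D(q(t),\theta(t))\,dx\le\int D(q_0,\theta_0)\,dx\qquad(0\le t\le T). \tag{27}$$

*Construction of the angle.* We have $q\in L^\infty_tL^2_{\rm loc}$ and $k\in L^2_tH^1_{\rm loc}$. Mollify both in $x$ to obtain $q^\varepsilon$ and $k^\varepsilon$. By (4), $q^\varepsilon$ is Lipschitz in time, and the error of the pair is $e=(e_1)_x+e_2$, where

$$e_1=q^\varepsilon k^\varepsilon-(qk)^\varepsilon\to0\ \text{ in }L^1_tL^2_{\rm loc},\qquad e_2=q^\varepsilon k_x^\varepsilon-(qk_x)^\varepsilon\to0\ \text{ in }L^1_tL^1_{\rm loc}.$$

Fix $\chi\in C_c^\infty$ with $\chi\ge0$ and $\int\chi=1$. The derivative of a solution of (5) with respect to its value at $x=0$ is $\exp\int_0^x(q^\varepsilon-1)\sin2\theta$. On compact sets this is bounded above and below, uniformly in $t$ and $\varepsilon$. The solutions of (5) can therefore be labeled, in a bi-Lipschitz way, by $m=\int\chi\theta\,dx\in\mathbb R$.

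Choose the label by solving the Carathéodory equation

$$\dot m=\int\chi S\,dx,\qquad m(0)=\int\chi\theta_0\,dx,$$

with $S$ formed from $q^\varepsilon$ and $k^\varepsilon$. Call the resulting angle $\theta^\varepsilon$. One integration by parts in the term containing $k_{xx}$ gives

$$|\dot m|\le C\|k\|_{H^1(I)}\big(1+\|q\|_{L^2(I)}\big)$$

for a fixed interval $I$. Thus $m$ exists on $[0,T]$ and is bounded in $H^1(0,T)$ uniformly in $\varepsilon$. Along a subsequence it converges uniformly. For every $t$, $\theta^\varepsilon(t)$ then converges in $H^1_{\rm loc}$ to a solution $\theta(t)$ of (5) for $q(t)$, and $\theta(0)=\theta_0$.

By construction, $\int\chi E=0$. By (21), the function $\widetilde E=E-e_1\sin^2\theta^\varepsilon$ satisfies

$$\widetilde E_x=(q^\varepsilon-1)\sin2\theta^\varepsilon\;\widetilde E-e_1\sin2\theta^\varepsilon+e_2\sin^2\theta^\varepsilon.$$

The homogeneous solution is bounded above and below on compact sets, and $\int\chi\widetilde E=-\int\chi e_1\sin^2\theta^\varepsilon$. Hence

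$$\sup_I|\widetilde E|\le C_{T,I}\int_I(|e_1|+|e_2|)$$

on every bounded interval $I$ containing the support of $\chi$. In particular, $E\to0$ in $L^1_tL^2_{\rm loc}$.

The functions $d$ and $b_x$ are bounded in $L_t^\infty L^2_{\rm loc}$, so the right side of (22) tends to zero when tested. We conclude that, for $\varphi\in C_c^\infty$ and every $t$,

$$\Big[\int\varphi Y\Big]_0^t=-\int_0^t\big\langle bP-ak-\tfrac12\sigma k_x,\ \varphi'\big\rangle\,dt'. \tag{28}$$

Here $bk_{xx}$ means $(bk_x)_x-b_xk_x$.

*The flux.* By (20),

$$D-H=(\bar f-c)q+Y+B-G(\bar f).$$

Since $\bar f'''=-2\Pi'(\bar f)\bar f'$, we have

$$\bar f'\big(\tfrac12g_{xx}+\Delta\big)=\tfrac12(\bar f'g_x-\bar f''g)_x-R.$$

Test $v_t+(\frac12g_{xx}+\Delta)_x=0$ with $(\bar f-c)\varphi$, and add (28). The result is

$$\Big[\int\varphi(D-H)\Big]_0^t+\int_0^t\!\!\int\varphi R=-\int_0^t\langle J,\varphi'\rangle\,dt', \tag{29}$$

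where, after adding a constant,

$$J=bP-ak-\tfrac12\sigma k_x+\tfrac12\kappa^2-(\bar f-c)\big(\tfrac12g_{xx}+\Delta\big)+\tfrac12(\bar f'g_x-\bar f''g).$$

Put $\zeta=s(\theta)-\bar f$ and $\eta=\sigma(\theta)-\bar f'$. Both are bounded. Using $P=\frac12g_{xx}+\Delta+B-G(f)$, we get

$$J=\zeta\big(\tfrac12g_{xx}+\Delta\big)-\tfrac12\eta g_x-\tfrac12\bar f''g+K,$$

$$K=-b\,(G(f)-B)-a\,(f-c)-\tfrac12\sigma\bar f'+\tfrac12\kappa^2.$$

By (16), $K$ vanishes when $s=f=\bar f$ and $\sigma=\bar f'$. Hence $|K|\le C(|\zeta|+|\eta|+|g|+H)$.

From (5) and (13) we also obtain

$$\zeta_x=\eta+d\,s_\theta\sin^2\theta,\qquad \eta_x=-2\big(\Pi(s)-\Pi(\bar f)\big)+d\,\sigma_\theta\sin^2\theta. \tag{30}$$

Thus $J=\frac12(\zeta g_x)_x+J_0$, where

$$|J_0|\le C\big[W(1+|g_x|)+|v|+H\big],\qquad W=|\zeta|+|\eta|+|d|.$$

*Removal of the cutoff.* Let $\varphi=\varphi_1(x/M)$, where $0\le\varphi_1\le1$, $\varphi_1=1$ on $[-1,1]$, and $\varphi_1$ is supported in $[-2,2]$. Combine (29) with (9) and $H\ge0$. Estimating the flux by (8) and the Cauchy–Schwarz inequality gives

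$$\int\varphi D(t)\le\int D(0)+o(1)+C_TM^{-1/2}\Big(1+\|W\|_{L^2((0,T)\times(-2M,2M))}\Big). \tag{31}$$

The term $o(1)$ bounds $\int(1-\varphi)H(0)+\int_0^T\!\int(1-\varphi)|R|$, and it tends to zero as $M\to\infty$.

We apply (31) twice. At first we know only that $W\le C(1+|v|)$, so the last term of (31) stays bounded. Fatou's lemma gives $\sup_{t\le T}\int D(t)<\infty$. By (19), $d\in L^\infty_tL^2(\mathbb R)$.

Since $p(\theta)-Q=v-d$, it follows that $\zeta\in L^\infty_tL^2$. By (30), both $\eta_x$ and $\eta-\zeta_x$ belong to $L^\infty_tL^2$. The formula

$$\eta(x)=\zeta(x+1)-\zeta(x)+\int_x^{x+1}\big[(\eta-\zeta_y)-(x+1-y)\eta_y\big]\,dy$$

then shows that $\eta\in L_t^\infty L^2$. Thus $W\in L^\infty_tL^2(\mathbb R)$, and the last term of (31) tends to zero. This proves (27).

### (v) Choice of the initial angle

*Small perturbations.* Suppose that a phase $\Phi_0$ gives the integral in (10) the value $\epsilon^2$, with $\epsilon$ small. Put $w=q_0-Q\circ\Phi_0$, and look for $\theta_0=\bar\theta\circ\Phi_0+z$. Equation (5) becomes

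$$z'=(\alpha\circ\Phi_0)\,z+\mathcal N(z),$$

where

$$|\mathcal N(z)|\le C\big(z^2+|w|+|\Phi_0'-1|\big),\qquad |\mathcal N(z)-\mathcal N(\tilde z)|\le C\big(|z|+|\tilde z|+|w|\big)|z-\tilde z|.$$

For $y\le x$, we write $1=\Phi_0'+(1-\Phi_0')$ and use (18) to find

$$\int_y^x\alpha\circ\Phi_0\le-\gamma(x-y)+C+C\int_y^x|\Phi_0'-1|\le-\tfrac\gamma2(x-y)+C. \tag{32}$$

Consider the map

$$z\longmapsto\int_{-\infty}^x\exp\Big(\int_y^x\alpha\circ\Phi_0\Big)\,\mathcal N(z)(y)\,dy.$$

By (32) and Young's convolution inequality, it is a contraction on a ball of radius $C\epsilon$ in $L^2\cap L^\infty$. At its fixed point $|d|\le|w|+C|z|$, so

$$\int D(q_0,\theta_0)\le C\epsilon^2. \tag{33}$$

The same argument works for $NL$-periodic data, with norms taken over one period. In that case

$$\int_y^x|\Phi_0'-1|\le\epsilon\big((x-y)^{1/2}+(x-y)L^{-1/2}\big),$$

so (32) and the convolution bounds hold uniformly in $N$. The fixed point $z$ is periodic, and $\theta_0(x+NL)=\theta_0(x)+N\pi$.

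*Large perturbations.* Assume the hypothesis of part (c). For large $M$, apply the preceding construction with $\Phi_0(x)=x$ to the potential $Q+(q_0-Q)\mathbf 1_{|x|>M}$. We obtain an angle $\theta_1$ with $\theta_1-\bar\theta\in L^2\cap L^\infty$. Let $\theta_0$ be the solution of (5) for $q_0$ that equals $\theta_1$ on $x\le-M$.

Each angle corresponds to a solution of its Schrödinger equation, given by

$$\psi=\rho\sin\theta,\qquad\psi'=\rho\cos\theta,\qquad(\log\rho)'=\tfrac12(1-q)\sin2\theta.$$

Since $(\log\rho_1)'+\alpha/2\in L^2$, we have

$$\log\frac{\rho_1(y)}{\rho_1(x)}=\tfrac\gamma2(y-x)+O\big(1+|y-x|^{1/2}\big). \tag{34}$$

In particular, $\psi_0$ decays exponentially at $-\infty$.

On $x\ge M$ the two angles solve the same equation. If they agree there modulo $\pi$, then $\int D(q_0,\theta_0)<\infty$. Otherwise $h=\cot(\theta_0-\theta_1)$ is finite and satisfies

$$(h/\rho_1^2)'=(1-q_0)\cos2\theta_1/\rho_1^2.$$

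By (34), $h/\rho_1^2$ has a limit at $+\infty$.

Suppose that this limit is zero. Integrating from $+\infty$ shows that $h$ is bounded. The Wronskian $\rho_0\rho_1\sin(\theta_0-\theta_1)$ is constant, so $\rho_0$ is bounded by a multiple of $1/\rho_1$. Then $\psi_0\in L^2$ is an eigenfunction with eigenvalue zero, which is excluded.

The limit is therefore nonzero, and $\theta_0-\theta_1$ tends exponentially to a multiple of $\pi$. Again $\int D(q_0,\theta_0)<\infty$.

### (vi) Stability of the waves

The function $\bar\theta$ is a diffeomorphism of the line. Define the phase by

$$\Phi(t,x)=\bar\theta^{-1}(\theta(t,x)).$$

Equations (5) and (15) give the exact relations

$$q-Q\circ\Phi=d,\qquad \Phi_x-1=\frac{\sin^2\theta}{\omega(\theta)}\,d. \tag{35}$$

Thus the defect controls both the error in the profile and the error in the local wave number. By (19) and (27),

$$\delta(q(t))^2\le C\int D(q_0,\theta_0)\,dx,$$

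with $C$ independent of time. Inserting (33) and taking the infimum over $\Phi_0$ proves part (b). The second half of (v) proves part (c).

For part (d), use the smooth angle from (ii), with the periodic initial angle from (v). The functions $\theta(t,x)$ and $\theta(t,x+NL)-N\pi$ solve the same equations with the same initial value, so they coincide. The integral of $D$ over $[0,NL]$ is therefore constant. Now (33) and (35) give the assertion, and the theorem is proved. ∎

## 3. Concluding remarks

We have shown that the function $p(\theta)$ which produces the periodic RH waves also produces a Lyapunov functional for them. The modulation $\Phi$ has a simple meaning. Under the hypothesis of (b), for every time $t$ and every interval $I$,

$$\min_\xi\|q(t)-Q(\cdot+\xi)\|_{L^2(I)}\le C(1+|I|)\,\delta(q_0).$$

The perturbed solution therefore always looks locally like a translate of the wave, although distant crests may drift relative to one another.

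Stability of periodic waves in Hamiltonian equations has mostly been studied for periodic perturbations; see [12] for quasilinear KdV equations. The space-modulated notion used here comes from Johnson, Noble, Rodrigues and Zumbrun [8], and Rodrigues [9] established its linear version for KdV. The closest result is that of Bukieda and de Rijk [13]. They prove nonlinear modulational stability under localized perturbations for the KdV equation, and they formulate a conditional criterion for other Hamiltonian systems. The corresponding question for the integrable Benjamin–Ono equation is raised in [14].

The present theorem concerns equations that are non-integrable and quasilinear. Its only hypothesis on the wave is the explicit inequality (3), and it covers arbitrary amplitudes and perturbations without derivatives. We know of no earlier nonlinear stability theorem under localized perturbations for periodic waves of a non-integrable KdV-type equation. Recent work on the structure of the RH equations, for the different family K(m,m), is reviewed in [15].

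Several ingredients are borrowed. The operator in (4) is the second Hamiltonian operator of KdV [16], and Hamiltonian forms of RH-type equations were studied in [17]; we claim no novelty for that structure. Invariance of Hill's monodromy is classical in the theory of Virasoro orbits [18]. Condition (3) is the analogue of the resonance wedge for cnoidal waves described by Oblak and Kozyreff [19]. Merle and Vega [20] used the Miura transformation to prove $L^2$ stability of KdV solitons. Writing an energy as the defect of a first-order equation plus a remainder follows Bogomolny [21], and the time discretization in (iii) follows Alt and Luckhaus [22]. What is new here is the function (12), the resulting nonnegative conserved density, and the stability theorem.

The theorem has definite limits. It makes no claim about waves outside (3), or about the compacton, which corresponds to the boundary values $B=\kappa=0$. We have not proved that weak solutions are unique or remain nonnegative. For $n=2$, global existence therefore refers to the form (2), while the stability estimate applies to the polynomial equation (1) for as long as a solution stays nonnegative. For odd $n$ this distinction does not arise. Part (d) does not assert that smooth periodic solutions exist for all time.
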